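\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\cB}{\widetilde{\mathcal B}_\alpha}
\newcommand{\cW}{\widetilde{\mathcal W}_\alpha}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Differentiable solutions to the stationary Boltzmann equation]
{On differentiable solutions to the stationary Boltzmann equation in a convex domain: a continuity method approach}
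\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Hsia and Kawagoe proved that the stationary Boltzmann equation in a bounded convex domain of positive Gaussian curvature has, for small incoming data, a solution with weighted pointwise bounds on its space and velocity derivatives. We give a short proof of their theorem in its full range of parameters. Up to lower order terms, the derivatives of a solution satisfy the same linear integral equation as the solution itself. One a priori estimate therefore controls them all, and the method of continuity solves the linear problem directly in the space of differentiable functions. No compactness, H\"older estimate, singular integral or derivative of the collision kernel is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The distribution $F(x,\z)$ of a steady rarefied gas that is fed through the boundary of a domain $\Om\subset\R^3$ satisfies
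\begin{equation}\label{BE}
\begin{cases}
\z\cdot\nabla_xF=Q(F,F)&\text{in }\Om\times\R^3,\\
F=F_0&\text{on }\Gamma^-.
\end{cases}
\end{equation}
Here $\Gamma^-:=\{(x,\z)\in\p\Om\times\R^3\mid n(x)\cdot\z<0\}$, and $n$ is the outward unit normal. We take the cross section
\begin{equation}\label{cross}
B(|\z-\z_*|,\theta)=B_0|\z-\z_*|^\gamma\sin\theta\cos\theta,\qquad B_0>0,\quad 0\le\gamma\le1,
\end{equation}
integrated against $d\theta\,d\phi$ over $[0,\pi/2]\times[0,2\pi]$. Let $\sigma\in S^2$ have polar angles $(2\theta,\phi)$ about $\z_*-\z$. Then $\sin\theta\cos\theta\,d\theta\,d\phi=d\sigma/4$, and the collision operator becomes
\[
Q(F,G)(\z)=\frac{B_0}4\int_{\R^3}\int_{S^2}|v|^\gamma\big[F(\z')G(\z_*')-F(\z)G(\z_*)\big]\,d\sigma\,dv,
\]
with
\begin{equation}\label{coll}
\z_*=\z+v,\qquad \z'=\z+\frac{v+|v|\sigma}2,\qquad \z_*'=\z+\frac{v-|v|\sigma}2 .
\end{equation}

Steady solutions near equilibrium were constructed by Pao \cite{Pao} and by Cercignani and Palczewski \cite{CP} in a slab, and by Guiraud \cite{Guiraud} in convex domains. For diffuse reflection in general domains, see Esposito, Guo, Kim and Marra \cite{EGKM} and Duan, Huang, Wang and Zhang \cite{DHWZ}. Their derivatives are harder to control, because they may be singular at grazing and at small velocities. Under diffuse reflection, pointwise gradient bounds were obtained in \cite{CHK19} for the linearized equation. H.~Chen and Kim \cite{CK,CK2} treated the nonlinear hard sphere equation and reached $W^{1,p}_x$ for $p<3$, by integrating by parts in velocity in an iterated Duhamel formula. H.~Chen and Jin \cite{CJ} developed that technique for the Vlasov--Poisson--Boltzmann system with a confining field.

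For the problem \eqref{BE}, I-K.~Chen, Hsia, Kawagoe and Su \cite{CHKS} found differentiable solutions in small domains, and I-K.~Chen, Hsia and Kawagoe \cite{CHK} removed the restriction on the size. The proof in \cite{CHK} solves the linear problem by a Fredholm alternative for power compact operators. It then shows that the solution is H\"older continuous, and upgrades this to differentiability through a singular integral. Later, Kawagoe \cite{Kaw} obtained $H^s_x$ regularity with $s<1$ without a curvature condition, using velocity averaging and the Fredholm alternative. The purpose of this article is to give a shorter proof of the main theorem of \cite{CHK}.

Put $M:=\pi^{-3/2}e^{-|\z|^2}$ and $\mu:=M^{1/2}$. With $F=M+\mu f$ and $F_0=M+\mu f_0$, the problem \eqref{BE} turns into
\begin{equation}\label{BVP}
\begin{cases}
\z\cdot\nabla_xf=Lf+\Gamma(f,f)&\text{in }\Om\times\R^3,\\
f=f_0&\text{on }\Gamma^-,
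\end{cases}
\end{equation}
where $\Gamma(f,g):=\mu^{-1}Q(\mu f,\mu g)$ and $Lf:=\Gamma(\mu,f)+\Gamma(f,\mu)$. We use Grad's splitting $L=-\nu+K$, recalled in Section~\ref{sec:K}. For $x\in\Om$ and $\z\ne0$ we write
\begin{gather*}
\jz:=1+|\z|,\qquad E(\z):=e^{-\alpha|\z|^2},\qquad d_x:=\dist(x,\p\Om),\\
\tau(x,\z):=\inf\{s>0\mid x-s\z\notin\Om\},\qquad q(x,\z):=x-\tau(x,\z)\z,\\
N(x,\z):=\frac{|n(q)\cdot\z|}{|\z|},\qquad w(x,\z):=\frac{|\z|}{\jz}N(x,\z)\le1 .
\end{gather*}

\begin{definition}
Let $\alpha\ge0$.
\begin{enumerate}
\item $X_j$ $(j\in\mathbb Z)$, $Y$ and $Z$ are the spaces of measurable functions $g$ on $\Om\times\R^3$ for which the norm $\esssup|g|/\rho$ is finite, where, respectively,
\[
\rho=\jz^{-j}E,\qquad \rho=w^{-1}E,\qquad \rho=\jz\big(d_x^{-1/2}+w^{-1}\big)E .
\]
Note that $X_{j+1}\subset X_j$, $X_0\subset Y$, $X_{-1}\subset Z$ and, for bounded $\Om$, $X_2\subset L^2(\Om\times\R^3)$, all continuously.
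\item $\cW$ is the space of $f\in X_0$ whose first weak derivatives lie in $Y$, with
\[
\|f\|_{\cW}:=\|f\|_{X_0}+\|\nabla_xf\|_Y+\|\nabla_\z f\|_Y .
\]
\item $\cB$ is the space of functions $f_0$ on $\Gamma^-$, locally Lipschitz in $\z$, for which
\[
\|f_0\|_{\cB}:=\sup_{\Gamma^-}\frac{|f_0|}{E}+\sup_{\substack{(y,\z),(z,\z)\in\Gamma^-\\ y\ne z}}\frac{|f_0(y,\z)-f_0(z,\z)|}{|y-z|E(\z)}+\sup_{\Gamma^-}\frac{|\nabla_\z f_0|}{E}<\infty .
\]
\end{enumerate}
\end{definition}

The spaces $\cW$ and $\cB$ are those of \cite{CHK}, where $X_0$ is called $L^\infty_\alpha$.

\begin{theorem}[{\cite[Theorem 1.4]{CHK}}]\label{main}
Assume that $\Om\subset\R^3$ is open, bounded and convex, that $\p\Om$ is $C^2$ with positive Gaussian curvature, that $0\le\alpha<1/2$, and that the cross section is \eqref{cross}.
\begin{enumerate}
\item For some $\delta_0>0$, the problem \eqref{BVP} admits a solution $f\in\cW$ whenever $\|f_0\|_{\cB}<\delta_0$.
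\item If $\alpha>0$, this solution lies in $W^{1,p}(\Om\times\R^3)$ for every $1\le p<3$.
\end{enumerate}
\end{theorem}

The hypotheses of Theorem~\ref{main} are in force from now on. The letter $C$ denotes constants that depend only on $\Om$, $\alpha$, $\gamma$ and $B_0$. Inequalities between functions are understood almost everywhere. Integration along characteristics puts \eqref{BVP} in the form
\begin{equation}\label{IE}
(I-T)f=Jf_0+S\Gamma(f,f),\qquad T:=SK,
\end{equation}
where
\[
Jf_0(x,\z):=e^{-\nu\tau}f_0(q,\z),\qquad Sh(x,\z):=\int_0^{\tau}e^{-\nu s}h(x-s\z,\z)\,ds .
\]
The whole linear theory rests on the following estimate, proved in Section~\ref{sec:apriori}.

\begin{proposition}\label{apriori}
Let $V$ be $X_0$ or $Y$. Then
\[
\|g\|_V\le C\|(I-\lambda T)g\|_V\qquad\text{for all }g\in V\text{ and }0\le\lambda\le1 .
\]
\end{proposition}

The main observation is that the commutator of $T$ with a derivative is of lower order. We may therefore apply Proposition~\ref{apriori} to $f$, then to $\nabla_xf$, then to $\nabla_\z f$. This yields an a priori estimate in $\cW$, and in Section~\ref{sec:lin} the method of continuity gives the next result.

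\begin{theorem}\label{lin}
The operator $I-T$ is an isomorphism of $\cW$.
\end{theorem}

Existence and differentiability are thus obtained together, and we never have to show that a given bounded solution has derivatives. For the nonlinear term, we prove the following in Section~\ref{sec:nonlin}.

\begin{lemma}\label{bilinear}
For $f,g\in\cW$,
\[
\|S\Gamma(f,g)\|_{\cW}\le C\big(\|f\|_{X_0}\|g\|_{\cW}+\|f\|_{\cW}\|g\|_{X_0}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Write \eqref{IE} as $f=\Phi(f):=a+\beta(f,f)$, where
\[
a:=(I-T)^{-1}Jf_0,\qquad \beta(f,g):=(I-T)^{-1}S\Gamma(f,g).
\]
By Theorem~\ref{lin}, Lemma~\ref{bilinear} and Lemma~\ref{J} below, there is a constant $C_1$ such that
\[
\|a\|_{\cW}\le C_1\|f_0\|_{\cB},\qquad \|\beta(f,g)\|_{\cW}\le C_1\|f\|_{\cW}\|g\|_{\cW}.
\]
Take $\delta_0:=1/(8C_1^2)$. Then $\Phi$ maps the closed ball of radius $1/(4C_1)$ in $\cW$ into itself, with Lipschitz constant at most $1/2$. Its fixed point is the required solution.
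\end{proof}

The second assertion is proved in Section~\ref{sec:W1p}. Remark~\ref{supsmall} shows that only the first term of $\|f_0\|_{\cB}$ has to be small.

\begin{remark}
Several ingredients are known, although we prove them here. Passing from $L^2$ to $L^\infty$ by a double Duhamel iteration is the idea of Vidav \cite{Vidav} and Guo \cite{Guo}. Continuation in a parameter in front of $K$ has been used to construct bounded solutions; see \cite{DHWZ,WW}. The Poincar\'e inequality along characteristics is a standard tool of transport theory. The inequalities of Lemma~\ref{geom} come from \cite{CCHS,CHKS} and are related to the nonlocal-to-local estimates of \cite{GKTT}. The bilinear bounds of Lemma~\ref{Gamma} follow \cite{CHKS,CHK}, and Section~\ref{sec:W1p} follows \cite{CHK}. Differentiating the collision operator by translation invariance is classical. What is new, to our knowledge, is the use of Proposition~\ref{apriori} on the derivatives together with continuation in $\cW$ itself. This replaces both the Fredholm theory and the regularity bootstrap of \cite{CHK}.
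\end{remark}

\section{Preliminaries}

Throughout, $\p$ stands for any one of $\p_{x_i}$ and $\p_{\z_i}$, $i=1,2,3$.

\subsection{Geometric estimates}

The principal curvatures of $\p\Om$ have a lower bound $1/R>0$. By Blaschke's rolling theorem \cite[Section 3.2]{Sch}, $\overline\Om$ lies in the closed ball of radius $R$ centered at $z-Rn(z)$, for every $z\in\p\Om$. Equivalently,
\begin{equation}\label{roll}
(z-y)\cdot n(z)\ge\frac{|z-y|^2}{2R}\qquad\text{for }z\in\p\Om,\ y\in\overline\Om .
\end{equation}

\begin{lemma}\label{geom}
For $x\in\Om$ and $\z\ne0$,
\begin{gather}
|x-q|\le2RN,\qquad w^{-1}\le\sqrt{2R}\;d_x^{-1/2}\big(1+|\z|^{-1}\big),\label{G1}\\
\int_0^\tau d_{x-s\z}^{-1/2}\,ds\le\frac{\pi\sqrt{2R}}{|\z|}.\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
The number $N|x-q|=(q-x)\cdot n(q)$ is the distance from $x$ to the tangent plane at $q$, so it is at least $d_x$. By \eqref{roll} it is also at least $|x-q|^2/(2R)$, which is the first inequality in \eqref{G1}. Multiplying the two lower bounds gives $N^2\ge d_x/(2R)$, which is the second.

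Next let $[a,b]$ be a chord of $\Om$, let $y=(1-t)a+tb$ with $0<t<1$, and let $z\in\p\Om$ be a boundary point nearest to $y$. Then $d_y=(z-y)\cdot n(z)$, and \eqref{roll} at $a$ and $b$ gives
\[
2R\,d_y\ge(1-t)|z-a|^2+t|z-b|^2\ge t(1-t)|a-b|^2 .
\]
The arc length integral of $d_y^{-1/2}$ over the chord is thus at most
\[
\sqrt{2R}\int_0^1\frac{dt}{\sqrt{t(1-t)}}=\pi\sqrt{2R}.
\]
This implies \eqref{G2}.
\end{proof}

In particular $n(q)\cdot\z<0$. By the implicit function theorem, $\tau$ is $C^1$ on $\Om\times(\R^3\setminus\{0\})$, with $\nabla_x\tau=n(q)/(n(q)\cdot\z)$ and $\nabla_\z\tau=-\tau\nabla_x\tau$. Since $|n(q)\cdot\z|=\jz w$, we get
\begin{equation}\label{dtau}
|\p\tau|\le\frac{1+\tau}{\jz w},\qquad |\p q|\le\frac{2(1+\tau)}{w}.
\end{equation}

By \eqref{G1}, the weights of $Y$ and $Z$ are locally integrable on $\Om\times\R^3$, so $\cW$ is a Banach space. The weights are also locally bounded where $\z\ne0$, so a function with derivatives in $Y$ or $Z$ is locally Lipschitz there. Finally, to show that $f\in X_0$ belongs to $\cW$, it is enough to estimate its weak derivatives on $\{\z\ne0\}$. Indeed, $f$ is bounded, so cutting $\{|\z|<\varepsilon\}$ out of a test function produces a term of size $O(\varepsilon^2)$.

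\subsection{The estimates for $K$}\label{sec:K}

We take the following classical facts from Grad \cite{Grad}; see also \cite[Chapter 3]{Glassey} and \cite{Guo}. The collision frequency $\nu(\z)=\pi B_0\int|\z-\z_*|^\gamma M(\z_*)\,d\z_*$ satisfies, for some $\nu_0>0$,
\begin{equation}\label{nu}
\nu_0\le\nu\le C\jz,\qquad|\nabla\nu|\le C .
\end{equation}
The operator $K=L+\nu$ acts in the velocity variable through a real symmetric kernel $k$, and
\begin{equation}\label{grad}
|k(\z,\z_*)|\le C\big(r+r^{-1}\big)e^{-(r^2+\xi^2)/4},\qquad r:=|\z-\z_*|,\quad \xi:=\frac{|\z|^2-|\z_*|^2}{r}.
\end{equation}
Finally, $\int hLh\,d\z\le0$ whenever $\nu^{1/2}h\in L^2(\R^3)$. We need neither the spectral gap of $L$ nor its null space.

We have $\alpha(|\z|^2-|\z_*|^2)=\alpha r\xi\le\frac\alpha2(r^2+\xi^2)$ and $\jz\le(1+r)\langle\z_*\rangle$. Hence \eqref{grad} gives, for $0\le j\le3$,
\begin{equation}\label{kappa}
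|k(\z,\z_*)|\le\kappa(\z-\z_*),\qquad
|k(\z,\z_*)|\frac{E(\z_*)}{\langle\z_*\rangle^{j}}\le\kappa(\z-\z_*)\frac{E(\z)}{\jz^{j}},
\end{equation}
where
\[
\kappa(v):=C\langle v\rangle^3\big(|v|+|v|^{-1}\big)e^{-(1-2\alpha)|v|^2/4}\in L^1(\R^3)\cap L^2(\R^3).
\]

\begin{lemma}\label{K}
The operator $K$ is bounded on $L^2(\Om\times\R^3)$ and on $X_j$ for $0\le j\le3$. Moreover:
\begin{enumerate}
\item $|Kg(x,\z)|\le C\|g(x,\cdot)\|_{L^2(\R^3)}$;
\item if $|g|\le(1+|\z|^{-1})E$, then $|Kg|\le CE$;
\item $|Kg|\le C\|g\|_Y\,d_x^{-1/2}E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundedness follows from \eqref{kappa} and $\kappa\in L^1$, and (1) follows from $\kappa\in L^2$. For (2), note that $1+|\z|^{-1}\in L^\infty+L^2$, so its convolution with $\kappa$ is bounded. Part (3) follows from (2) and \eqref{G1}.
\end{proof}

\subsection{The estimates for $J$}

\begin{lemma}\label{J}
We have $\|Jf_0\|_{X_0}\le\sup_{\Gamma^-}|f_0|/E$ and $\|Jf_0\|_{\cW}\le C\|f_0\|_{\cB}$.
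\end{lemma}

\begin{proof}
The first bound is immediate. The set $\Gamma^-$ is open in $\p\Om\times\R^3$. Varying one variable at a time, we see that $f_0$ is Lipschitz near each $(y,\z)\in\Gamma^-$, with constant at most $C\|f_0\|_{\cB}E(\z)$. So $Jf_0$ is locally Lipschitz for $\z\ne0$, and \eqref{dtau} and \eqref{nu} give
\begin{align*}
|\p Jf_0|&\le C\|f_0\|_{\cB}\,E\,e^{-\nu\tau}\big(\nu|\p\tau|+\tau|\nabla\nu|+|\p q|+1\big)\\
&\le C\|f_0\|_{\cB}\,(1+\tau)e^{-\nu_0\tau}\,w^{-1}E .
\end{align*}
The factor $(1+\tau)e^{-\nu_0\tau}$ is bounded.
\end{proof}

\subsection{The estimates for $S$}

We dominate $|Sh|$ by
\[
\overline Sh(x,\z):=\int_0^\tau e^{-\nu_0s/2}|h(x-s\z,\z)|\,ds .
\]
Since $\tau\le\diam(\Om)/|\z|$, we have $\int_0^\tau e^{-\nu_0s/2}\,ds\le C/\jz$. Also, $w$ is constant along each characteristic, and $\jz/|\z|\le w^{-1}$. Together with \eqref{G2}, these facts give
\begin{equation}\label{S}
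\|\overline Sh\|_{X_{j+1}}\le C\|h\|_{X_j},\qquad
\overline S\big(d_x^{-1/2}E\big)\le\frac{CE}{|\z|},\qquad
\|\overline Sh\|_Y\le C\|h\|_Z .
\end{equation}

\begin{corollary}\label{T}
The maps $T:X_j\to X_{j+1}$ $(0\le j\le3)$, $T:Y\to Y$ and $T^2:Y\to X_1$ are bounded.
\end{corollary}

\begin{proof}
The first claim is clear from Lemma~\ref{K} and \eqref{S}. For $g\in Y$, Lemma~\ref{K}\,(3) and \eqref{S} give $|Tg|\le C\|g\|_YE/|\z|$, which proves the second. Then $\|KTg\|_{X_0}\le C\|g\|_Y$ by Lemma~\ref{K}\,(2), and the third follows.
\end{proof}

\begin{lemma}\label{dS}
Let $h\in X_{-1}$ have its first weak derivatives in $Z$. Then $Sh\in\cW$, and
\begin{align*}
\|\p_{x_i}Sh-S\p_{x_i}h\|_Y&\le C\|h\|_{X_{-1}},\\
\|\p_{\z_i}Sh-S\p_{\z_i}h\|_Y&\le C\big(\|h\|_{X_{-1}}+\|\nabla_xh\|_Z\big).
\end{align*}
\end{lemma}

\begin{proof}
We use a cutoff to avoid taking a boundary trace of $h$. For $0<\varepsilon\le1/4$, let $\chi_\varepsilon$ be smooth and nonincreasing, equal to $1$ on $[0,1-2\varepsilon]$ and to $0$ on $[1-\varepsilon,\infty)$. Put
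\[
S_\varepsilon h(x,\z):=\int_0^\infty\chi_\varepsilon(s/\tau)\,e^{-\nu s}h(x-s\z,\z)\,ds .
\]
The integrand is Lipschitz on compact subsets of $\Om\times(\R^3\setminus\{0\})$, uniformly in $s$, and vanishes for $s\ge\tau$. So we may differentiate under the integral sign.

The term in which $\p$ falls on the cutoff is supported in $\tau/2\le s\le\tau$. By \eqref{dtau}, it is at most
\[
\|h\|_{X_{-1}}\jz E\,e^{-\nu_0\tau/2}\,|\p\tau|\int_0^\infty|\chi_\varepsilon'(s/\tau)|\frac{ds}\tau\le C\|h\|_{X_{-1}}w^{-1}E .
\]
For $\p=\p_{x_i}$, the only other term is $S_\varepsilon\p_{x_i}h$. For $\p=\p_{\z_i}$, the other terms are $S_\varepsilon\p_{\z_i}h$ and
\[
-\int_0^\infty\chi_\varepsilon(s/\tau)\,s\,e^{-\nu s}\big(\p_{x_i}h+h\,\p_{\z_i}\nu\big)(x-s\z,\z)\,ds .
\]
This integral is bounded by $C\overline S(|\p_{x_i}h|+|h|)$. By \eqref{S}, both estimates of the lemma hold for $S_\varepsilon$, uniformly in $\varepsilon$.

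As $\varepsilon\to0$, dominated convergence gives $S_\varepsilon h\to Sh\in X_0$ and $S_\varepsilon\p h\to S\p h\in Y$ in $L^1_{\rm loc}$. Closed balls of $Y$ are weak-$*$ compact, hence closed under convergence of distributions. So the estimates pass to the limit.
\end{proof}

\subsection{The estimates for $\Gamma$}

Let $\mu_i:=\p_{\z_i}\mu$. For $m\in\{\mu,\mu_1,\mu_2,\mu_3\}$, with the notation \eqref{coll} and with $x$ as a parameter, define
\[
\Gamma_m(f,g)(\z):=\frac{B_0}4\int_{\R^3}\int_{S^2}|v|^\gamma m(\z_*)\big[f(\z')g(\z_*')-f(\z)g(\z_*)\big]\,d\sigma\,dv .
\]
Conservation of energy shows that $\Gamma=\Gamma_\mu$.

\begin{lemma}\label{Gamma}
We have
\begin{align}
\|\Gamma_m(f,g)\|_{X_{-1}}&\le C\|f\|_{X_0}\|g\|_{X_0},\label{Ga}\\
\|\Gamma_m(f,g)\|_Z+\|\Gamma_m(g,f)\|_Z&\le C\|f\|_{X_0}\|g\|_Y .\label{Gb}
\end{align}
For $f,g\in\cW$, in the weak sense,
\begin{equation}\label{Leibniz}
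\begin{aligned}
\p_{x_i}\Gamma(f,g)&=\Gamma(\p_{x_i}f,g)+\Gamma(f,\p_{x_i}g),\\
\p_{\z_i}\Gamma(f,g)&=\Gamma(\p_{\z_i}f,g)+\Gamma(f,\p_{\z_i}g)+\Gamma_{\mu_i}(f,g).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $|v|^\gamma\le\jz\langle\z_*\rangle$ and $m$ has Gaussian decay,
\begin{equation}\label{int}
\int_{\R^3}|v|^\gamma|m(\z_*)|\Big(1+\frac1{|v|}+\frac1{|\z_*|}\Big)dv\le C\jz .
\end{equation}
Together with $E(\z')E(\z_*')=E(\z)E(\z_*)\le E(\z)$, this proves \eqref{Ga}.

In \eqref{Gb}, each product in the integrand carries one more factor $w^{-1}$, evaluated at one of $\z$, $\z_*$, $\z'$, $\z_*'$. The factor $w(x,\z)^{-1}$ comes out of the integral. We bound each of the other three by \eqref{G1}. As $\sigma$ varies, $\z'$ and $\z_*'$ are uniformly distributed on a sphere of radius $|v|/2$. By Newton's theorem, the mean of $1/|\cdot|$ over a sphere of radius $r$ and center $c$ is $1/\max\{r,|c|\}$. So the means of $1/|\z'|$ and $1/|\z_*'|$ are at most $2/|v|$, and \eqref{Gb} follows from \eqref{int}.

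For fixed $(v,\sigma)$, the velocities \eqref{coll} are translates of $\z$. The integrand of $\Gamma(f,g)$ is therefore made of products of translates of the bounded $W^{1,1}_{\rm loc}$ functions $\mu$, $f$ and $g$, and the product rule applies. The bounds just proved hold with absolute values inside the integrals. Fubini's theorem then gives \eqref{Leibniz}.
\end{proof}

\section{The a priori estimate}\label{sec:apriori}

We write $\|\cdot\|_2$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Om\times\R^3)$. All constants are independent of $\lambda\in[0,1]$.

\begin{lemma}\label{L2}
Let $u\in X_3$ and $\varphi\in X_2$ satisfy $u=\lambda Tu+S\varphi$. Then, for $0<\eta\le1$,
\[
\|u\|_2\le C\eta^{3/2}\|u\|_{X_3}+C\eta^{-2}\|\varphi\|_2 .
\]
\end{lemma}

\begin{proof}
Put $A:=\nu-\lambda K=(1-\lambda)\nu-\lambda L$. On almost every characteristic, $u$ is absolutely continuous, vanishes at the entry point, and solves
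\[
\z\cdot\nabla_xu=\varphi-Au .
\]
The right side lies in $X_2\subset L^2$. Integrating along each characteristic, we obtain $(\z\cdot\nabla_xu,u)\ge0$ and the Poincar\'e inequality. That is,
\begin{equation}\label{two}
(Au,u)\le(\varphi,u),\qquad
|\z|\,\|u(\cdot,\z)\|_{L^2(\Om)}\le\diam(\Om)\,\|(\varphi-Au)(\cdot,\z)\|_{L^2(\Om)} .
\end{equation}

The operator $P:=\nu^{-1/2}A\nu^{-1/2}=I-\lambda\nu^{-1/2}K\nu^{-1/2}$ on $L^2$ is self-adjoint, nonnegative and of norm at most $C$. Hence $P^2\le CP$. Applying this to $\nu^{1/2}u$ gives
\[
\|\nu^{-1/2}Au\|_2^2\le C(Au,u)\le C\|\varphi\|_2\|u\|_2 .
\]
We square the second inequality in \eqref{two}, divide by $\nu$ and integrate in $\z$, to find
\[
\big\||\z|\nu^{-1/2}u\big\|_2^2\le C\big(\|\varphi\|_2^2+\|\varphi\|_2\|u\|_2\big).
\]
For $|\z|\ge\eta$ we have $|\z|^2/\nu\ge\eta^2/C$, while $\Om\times\{|\z|<\eta\}$ has measure $C\eta^3$. Therefore
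\[
\|u\|_2^2\le C\eta^3\|u\|_{X_3}^2+C\eta^{-2}\big(\|\varphi\|_2^2+\|\varphi\|_2\|u\|_2\big),
\]
and Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{Linf}
For $u\in X_3$, we have $\|T^2u\|_{X_3}\le\frac12\|u\|_{X_3}+C\|u\|_2$.
\end{lemma}

\begin{proof}
Let $\psi(y):=\|u(y,\cdot)\|_{L^2(\R^3)}$ for $y\in\Om$, and $\psi:=0$ outside $\Om$. Then $\|\psi\|_{L^\infty}\le C\|u\|_{X_3}$ and $\|\psi\|_{L^2}=\|u\|_2$. By Lemma~\ref{K}\,(1), $|Ku(y,\z_*)|\le C\psi(y)$. Using $\kappa\in L^1\cap L^2$ and $\|\psi(x-s\,\cdot)\|_{L^2}=s^{-3/2}\|\psi\|_{L^2}$, we get
\begin{align*}
|KSKu(x,\z)|&\le C\int_0^\infty\int_{\R^3}\kappa(\z-\z_*)\,\psi(x-s\z_*)\,d\z_*\,ds\\
&\le C\int_0^\infty\min\big\{\|\psi\|_{L^\infty},\,s^{-3/2}\|\psi\|_{L^2}\big\}\,ds
\le C\|u\|_{X_3}^{1/3}\|u\|_2^{2/3}.
\end{align*}
Since $\nu\ge\nu_0$, the same bound holds for $|T^2u|$. We use it for $|\z|\le\Lambda$. For $|\z|>\Lambda$ we use $\|T^2u\|_{X_4}\le C\|u\|_{X_3}$, from Corollary~\ref{T}. The result is
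\[
\|T^2u\|_{X_3}\le C\Lambda^{-1}\|u\|_{X_3}+C\langle\Lambda\rangle^3e^{\alpha\Lambda^2}\|u\|_{X_3}^{1/3}\|u\|_2^{2/3}.
\]
Fix $\Lambda$ with $C\Lambda^{-1}\le1/4$ and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Let $g\in V\subset Y$, and put
\[
b:=(I-\lambda T)g,\qquad u:=T^4g,\qquad\varphi:=KT^3b .
\]
Corollary~\ref{T} and Lemma~\ref{K} show that $u\in X_3$ and $\|\varphi\|_{X_2}\le C\|b\|_Y$. Since $T^4$ commutes with $I-\lambda T$, we have $u=\lambda Tu+S\varphi$. Iterating once,
\[
u=S\varphi+\lambda TS\varphi+\lambda^2T^2u .
\]
By \eqref{S}, Lemma~\ref{Linf} and then Lemma~\ref{L2},
\[
\|u\|_{X_3}\le C\|\varphi\|_{X_2}+C\|u\|_2\le C\eta^{-2}\|\varphi\|_{X_2}+C\eta^{3/2}\|u\|_{X_3}.
\]
Fixing $\eta$ small gives $\|u\|_{X_3}\le C\|b\|_Y\le C\|b\|_V$. Finally,
\[
g=\sum_{j=0}^3\lambda^jT^jb+\lambda^4u .
\]
As $T$ is bounded on $V$ and $X_3\subset V$, the proposition follows.
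\end{proof}

\section{Linear existence theory and differentiability}\label{sec:lin}

\begin{lemma}\label{comm}
The operator $T$ is bounded on $\cW$. For $f\in\cW$, the commutator $[\p,T]f:=\p Tf-T\p f$ satisfies
\[
\|[\p_{x_i},T]f\|_Y\le C\|f\|_{X_0},\qquad
\|[\p_{\z_i},T]f\|_Y\le C\big(\|f\|_{X_0}+\|\nabla_xf\|_Y\big).
\]
\end{lemma}

\begin{proof}
Since $\alpha<1/2$, the functions $\mu$ and $\mu_i$ lie in $X_0$, and so $\mu\in\cW$. Apply \eqref{Leibniz} to $Kf=\Gamma(\mu,f)+\Gamma(f,\mu)+\nu f$. This gives
\[
\p_{x_i}Kf=K\p_{x_i}f,\qquad\p_{\z_i}Kf=K\p_{\z_i}f+K_if,
\]
where
\[
K_if:=\Gamma(\mu_i,f)+\Gamma(f,\mu_i)+\Gamma_{\mu_i}(\mu,f)+\Gamma_{\mu_i}(f,\mu)+f\,\p_{\z_i}\nu .
\]
By \eqref{Ga} and \eqref{nu}, $\|K_if\|_{X_{-1}}\le C\|f\|_{X_0}$. By Lemma~\ref{K}, $\|Kf\|_{X_0}\le C\|f\|_{X_0}$ and $\|K\p f\|_Z\le C\|\p f\|_Y$. So Lemma~\ref{dS} applies to $h=Kf$. It gives both commutator bounds, since the extra term $SK_if$ is bounded in $X_0$ by $C\|f\|_{X_0}$. Boundedness on $\cW$ follows, because $T$ is bounded on $X_0$ and on $Y$.
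\end{proof}

\begin{proof}[Proof of Theorem~\ref{lin}]
Let $f\in\cW$, $0\le\lambda\le1$ and $b:=(I-\lambda T)f$. Then $\p f\in Y$ and
\[
(I-\lambda T)\p f=\p b+\lambda[\p,T]f .
\]
Proposition~\ref{apriori} and Lemma~\ref{comm} give, in turn,
\begin{align*}
\|f\|_{X_0}&\le C\|b\|_{X_0},\\
\|\nabla_xf\|_Y&\le C\big(\|\nabla_xb\|_Y+\|f\|_{X_0}\big),\\
\|\nabla_\z f\|_Y&\le C\big(\|\nabla_\z b\|_Y+\|f\|_{X_0}+\|\nabla_xf\|_Y\big).
\end{align*}
Hence $\|f\|_{\cW}\le C_2\|(I-\lambda T)f\|_{\cW}$, with $C_2$ independent of $\lambda$.

We conclude by the method of continuity. If $I-\lambda T$ is invertible on $\cW$, its inverse has norm at most $C_2$. A Neumann series then inverts $I-\lambda'T$ whenever $C_2|\lambda'-\lambda|\,\|T\|_{\cW\to\cW}<1$. Starting from $\lambda=0$, we reach $\lambda=1$ in finitely many steps.
\end{proof}

\section{The nonlinear case}\label{sec:nonlin}

\begin{proof}[Proof of Lemma~\ref{bilinear}]
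Let $h:=\Gamma(f,g)$. By Lemma~\ref{Gamma},
\[
\|h\|_{X_{-1}}+\|\nabla_xh\|_Z+\|\nabla_\z h\|_Z\le C\big(\|f\|_{X_0}\|g\|_{\cW}+\|f\|_{\cW}\|g\|_{X_0}\big).
\]
By Lemma~\ref{dS} and \eqref{S}, $\|Sh\|_{\cW}$ is at most a constant times the left side.
\end{proof}

\begin{remark}\label{supsmall}
Theorem~\ref{main} remains true if $f_0\in\cB$ and only $\sup_{\Gamma^-}|f_0|/E$ is small. To see this, give $\cW$ the equivalent norm $\|f\|_\eta:=\|f\|_{X_0}+\eta\|f\|_{\cW}$, where $\eta>0$, and let $a$ and $\beta$ be as in the introduction. Proposition~\ref{apriori}, \eqref{S} and \eqref{Ga} give $\|\beta(f,g)\|_{X_0}\le C\|f\|_{X_0}\|g\|_{X_0}$. Combining this with Theorem~\ref{lin} and Lemmas~\ref{bilinear} and~\ref{J}, we obtain
\[
\|\beta(f,g)\|_\eta\le C\|f\|_\eta\|g\|_\eta,\qquad
\|a\|_\eta\le C\Big(\sup_{\Gamma^-}|f_0|/E+\eta\|f_0\|_{\cB}\Big),
\]
with $C$ independent of $\eta$. Choose $\eta$ so that $\eta\|f_0\|_{\cB}$ is small, and repeat the contraction argument.
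\end{remark}

\section{$W^{1,p}$ estimates}\label{sec:W1p}

A function in $\cW$ and its first weak derivatives are bounded by a multiple of $w^{-1}E$. Theorem~\ref{main}\,(2) is therefore a consequence of the following lemma.

\begin{lemma}
If $\alpha>0$ and $1\le p<3$, then $w^{-1}E\in L^p(\Om\times\R^3)$.
\end{lemma}

\begin{proof}
Fix $\omega\in S^2$. Write $x=y+t\omega$, where $y=q(x,\omega)\in\p\Om$. Then $dx=|n(y)\cdot\omega|\,dt\,d\Sigma(y)$, with $d\Sigma$ the surface measure, and $N(x,\omega)=|n(y)\cdot\omega|$. By \eqref{G1}, $0<t\le2R|n(y)\cdot\omega|$. Hence
\[
\int_{S^2}\int_\Om N(x,\omega)^{-p}\,dx\,d\omega\le2R\int_{\p\Om}\int_{S^2}|n(y)\cdot\omega|^{2-p}\,d\omega\,d\Sigma(y)=\frac{8\pi R\,|\p\Om|}{3-p}.
\]
In polar coordinates $\z=r\omega$, this gives
\[
\|w^{-1}E\|_{L^p}^p\le\frac{8\pi R\,|\p\Om|}{3-p}\int_0^\infty(1+r)^pr^{2-p}e^{-p\alpha r^2}\,dr<\infty .\qedhere
\]
\end{proof}

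\end{document}
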